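# Markovian Search with Ex-Post Constraints: Bounded Adaptivity and Approximation Schemes for Multistage Hiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential search with costly inspection under *ex-post* constraints, which must hold on every sample path. Aminian, Manshadi and Niazadeh (2025) treated constraints that hold on average, and asked how to balance interviews across the stages of a single search. We answer this question for every fixed number of stages.

Our main theorem is structural. Let candidates be independent Markov decision processes with $L$ stages, which can be paused and resumed in any order, and track $d$ bounded cumulative statistics of the search. There is a finite list of batch policies, depending only on $L$, $d$ and $\varepsilon$, such that on every instance, every adaptive policy can be imitated by a lottery over the list. The two trajectories of statistics agree to within $\varepsilon$ with probability $1-\varepsilon$.

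Three approximation schemes follow. The first enforces exact demographic parity and exact budgets at every interview stage, with additive error. The second gives a $(1-\varepsilon)$-approximation for multistage interviewing under hard budgets. The third handles arbitrary, even nonconvex, ex-post constraints up to a slack of $\varepsilon$, which is NP-hard to remove. None of the results needs a large market.

## 1. Introduction

A firm that fills hundreds of similar positions can reasonably promise fairness on average. A board that hires one chief executive cannot. If it promises to interview equally many candidates from two groups, the promise concerns the one search that takes place. The same holds for a hard limit on on-site visits, or for a rule that no offer is made before a minority candidate has been interviewed.

Aminian, Manshadi and Niazadeh (2025) developed the theory of *ex-ante* constraints for Pandora's box (Weitzman 1979) and joint Markov scheduling (Dumitriu et al. 2003). They showed that dual prices and randomization restore the optimality of index policies. They left open how to achieve ex-post fairness across the stages of one search.

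Prices do not answer that question. Suppose there is one position, and each of two groups has one candidate, with value $1$ and interview cost $1/2$. Interviewing and hiring a random candidate satisfies parity in interviews ex ante and earns $1/2$. Under ex-post parity, no policy earns more than $0$. We must therefore compete directly with the optimal constrained policy, a dynamic program with exponentially many states.

Approximation schemes for such programs are known when each candidate's uncertainty is resolved in one visit (Fu et al. 2018, Segev and Singla 2021). With several stages, a policy can keep many partly evaluated candidates on hold and return to them as news arrives about others. For this setting with hard budgets, the known general guarantees are constant factors (Gupta et al. 2011, Ma 2018). This leads to our question:

> *In a single multistage search, can we compute a near-optimal policy whose constraints hold on every sample path? How much adaptivity does it need?*

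**Basic Model – Multistage Pandora's Box (Section 2).** Candidates pass through $L$ costly interviews. At every stage, all groups must receive exactly the same number of interviews, within a budget. We compute in polynomial time a policy that always meets these constraints and loses at most $\varepsilon$ per position when values lie in $[0,1]$ (Theorem 1). When interviews are rationed only by budgets, we obtain a $(1-\varepsilon)$-approximation for arbitrary nonnegative values (Theorem 2). The one-stage, one-group case of that result contains the schemes for adaptive ProbeMax (Segev and Singla 2021) and ProbeTop-$k$ (Epstein and Ma 2022).

**General Model – Multistage Markovian Search (Section 3).** Both results rest on a theorem that mentions no objective and no constraint. Every adaptive policy can be imitated by a lottery over a fixed finite list of policies, each acting in a bounded number of batches (Theorem 3). The list does not depend on the number of candidates, their state spaces or their distributions. Optimization therefore reduces to trying each policy on the list. This gives an approximation scheme for arbitrary constraints on a fixed number of running totals (Theorem 4).

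**Algorithmic & Managerial Takeaway.** For a fixed pipeline length and accuracy, the number of decision rounds needed does not grow with the applicant pool, whatever rules are imposed on the running totals. Our bounds are towers of exponentials of height $O(L)$, so they establish polynomial-time approximability and are not practical procedures. They cover the Pandora's box and phone–onsite–offer models of Aminian et al., but not Markov chains of unbounded length.

Further related work is discussed in Section EC.1.

## 2. Multistage Pandora's Box with Ex-Post Parity

### 2.1. Setting and Notations

There are $n$ independent candidates in $G$ groups, and $k$ positions. Each candidate can be given up to $L$ interviews, in order. Interview $\ell$ of candidate $i$ costs $c_{i\ell}\ge0$ and reveals a signal. A candidate's signals have an arbitrary, explicitly listed joint distribution, and together they determine her value $v_i\ge 0$. Any candidate may be advanced, whatever her signals.

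A policy adaptively chooses interviews and then hires at most $k$ fully interviewed candidates. Its utility is the expected total value hired minus the expected total cost. For $L=1$, this is Pandora's box with multiple selections.

We write $|\mathcal I|$ for the input length and $f$ for an unspecified computable function. Our algorithms use sampling and meet their utility guarantees with probability at least $3/4$. Their feasibility guarantees always hold.

### 2.2. Ex-Post Constraint: Parity and Budget

Let $N_{g\ell}$ be the final number of stage-$\ell$ interviews given to group $g$, and let $b_1,\dots,b_L$ be integer budgets, possibly infinite. A policy is *balanced* if, on every sample path,
$$N_{1\ell}=\dots=N_{G\ell}\le b_\ell\qquad\text{for all }\ell\in[L].\tag{Parity}$$
Let $\mathrm{OPT}$ be the largest utility of a balanced policy.

### 2.3. Near-Optimal Policy for the Constrained Problem

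Let $U$ be a known number such that the total value hired by any balanced policy has second moment at most $U^2$. If values lie in $[0,1]$, then $U=k$ works.

**Theorem 1 (Exact Ex-Post Parity).** *A balanced policy with utility at least $\mathrm{OPT}-\varepsilon U$ can be computed in time $f(L,G,\varepsilon)\,|\mathcal I|^{O(L)}$.*

The proof, in Section EC.3, first drops a small random fraction of candidates from the optimal policy. It then imitates the resulting policy using Theorem 3. The dropped fraction leaves enough room to restore exact parity with a few cheap interviews.

### 2.4. Extension: Relative Error under Hard Budgets

**Theorem 2 (Budgeted Interviewing).** *If all costs are zero, a balanced policy with utility at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in time $f(L,G,\varepsilon)\,\mathrm{poly}(|\mathcal I|)$.*

For $G=1$, the constraint is simply a hard budget at each stage. The additional difficulty is that very rare candidates can carry most of the value. Section EC.3 removes it by a change of measure.

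## 3. Markovian Sequential Search with General Ex-Post Constraints

### 3.1. Setting and Notations

An instance has finite state sets $\mathcal S_1,\dots,\mathcal S_{L+1}$, and each candidate starts at some state in $\mathcal S_1$. Each state has a finite, possibly empty, set of actions; states in $\mathcal S_{L+1}$ have none. An action at $s\in\mathcal S_\ell$ produces an outcome $(x,s')\in\mathbb R^d_{\ge0}\times\mathcal S_{\ell+1}$, drawn from a known finite distribution independently of the past. The candidate then moves to $s'$.

At each step, a policy either stops or picks a candidate and an action. Let $X(t)$ be the sum of the vectors $x$ from the first $t$ steps. Its coordinates can record cost, value, or the interviews of each group at each stage.

Write $\langle z\rangle=\min(z,1)$, coordinatewise. The *trace* of a run is the set $\{\langle X(t)\rangle:t\ge0\}$. Two traces are *$\varepsilon$-close* if every point of each is within $\varepsilon$, in the sup norm, of a point of the other. Since $X$ is nondecreasing, their final points are then also within $\varepsilon$.

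Section 3.2 defines *scripts*. These are instance-independent decision trees that specify a policy on every instance. A script acts in *batches*: it chooses several candidates and actions, and executes them all before choosing again.

**Theorem 3 (Bounded Adaptivity).** *For all $L,d$ and $\varepsilon\in(0,1)$, there is a computable finite list of scripts with the following property. For every instance and every policy $\pi$, there is a lottery over the list whose run can be coupled with that of $\pi$ so that the traces are $\varepsilon$-close with probability at least $1-\varepsilon$.*

*The length of the list and the number of batches per script are at most a tower of exponentials of height $O(L)$ in $d/\varepsilon$. Each script runs in time $f(L,d,\varepsilon)\,\mathrm{poly}(|\mathcal I|)$.*

### 3.2. Constructing the Scripts: Sketch of the Approach

We run $\pi$ on a *virtual* copy of the instance and make the *real* candidates keep up with it. The two copies soon hold different candidates in different states. We show that, as far as later stages are concerned, a pool of candidates is described by the sum of their *signatures*, which are vectors of bounded dimension. The preceding stage then treats these signatures as additional statistics. This allows a backward induction over stages.

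#### 3.2.1. Signatures

Fix a finite set $\mathcal K$ of *classes*, a number $K\ge1$ and $\gamma\in(0,1)$. An *item* is a vector $m\in[0,1]^{\mathcal K}$. It can be used once, and it supplies $m_\kappa$ if used for class $\kappa$.

Virtual and real items arrive over time. An adversary assigns virtual items that have arrived to classes, and $D_\kappa$ is the total supply it has assigned to $\kappa$. We put real items into *queues*, one per class.

**Lemma 1 (Online Substitution).** *There are a finite set $\Theta$, a map $\sigma:[0,1]^{\mathcal K}\to\mathbb R_{\ge0}^\Theta$, a number $\eta>0$, and an online procedure of the following form. Real items are filed on arrival into bins $\tau\in\Theta$ by a fixed rule. They pass from bins to queues through commands $\mathrm{Move}(\tau,\kappa)$, which are issued on the basis of the virtual assignments alone.*

*Suppose that, whenever an assignment is made, the arrivals so far satisfy*
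$$\sum_{\rm real}\sigma(m)\ \ge\ \Big\langle\sum_{\rm virtual}\sigma(m)\Big\rangle-\eta\quad\text{coordinatewise.}\tag{1}$$
*Then after each assignment, every queue $\kappa$ has received supply at least $\min(K,D_\kappa)-\gamma/2$. In all cases, $|\Theta|$, $1/\eta$ and the number of commands are at most $\exp(\mathrm{poly}(|\mathcal K|,K,1/\gamma))$.*

The entries of $m$ may differ by arbitrarily large factors, yet the bounds do not depend on them.

#### 3.2.2. Classes

Put $\alpha_0=\varepsilon/(3L)$ and $Q=d/\alpha_0+1$. We treat the stages in the order $\ell=L,\dots,1$, usually omitting the subscript $\ell$. Suppose the next stage has signature $\sigma_{\ell+1}$ and tolerance $\eta_{\ell+1}$. For $\ell=L$, take the empty signature and tolerance $1$.

The *output* of a stage-$\ell$ outcome is $y=(x,\sigma_{\ell+1}(s'))$. Let $q$ be its dimension, and set
$$\alpha=\min(\alpha_0,\eta_{\ell+1}),\qquad M=2q/\alpha .$$
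Three small parameters $\beta,\gamma,\delta$ are chosen below.

For $S\subseteq[q]$, let $y^S$ be $\langle y\rangle$ with the coordinates outside $S$ set to zero. The outcome is a *jump* if $\|y^S\|_\infty>\beta$. The *label* of a jump is $y^S$ rounded down to multiples of $\beta^2$, and $J$ is the set of possible labels. For an action and a set $S$, define
$$\mu=\mathbb E\|y^S\|_1,\qquad \chi=\Big(\mathbb E\big[y^S\mathbf 1\{\text{no jump}\}\big],\ \big(\Pr[\text{jump with label }j]\big)_{j\in J}\Big).$$
The two parts of $\chi$ are the *drift* and the *hazard*. The drift has $\ell_1$-norm at most $\mu$, and $\|\chi\|_1\le\mu/\beta$.

If $\mu>0$, let $u$ be $\chi/\mu$ rounded down to multiples of $\gamma/(q+|J|)$. There are two cases:

- If $\mu\le\gamma\delta$, the action is *light*. Set $\lambda=\delta$ and give it *size* $z=\mu/\delta\le\gamma$.
- Otherwise it is *heavy*. Let $\lambda$ be $\mu$ rounded down to an integer power of $1-\gamma$, and give it size $z=1$.

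Its *class* consists of $S$, $u$, $\lambda$ and whether it is light. In both cases,
$$z\lambda\le\mu\le2z\lambda,\qquad z\lambda u\le\chi,\qquad\|\chi-z\lambda u\|_1\le4\gamma z\lambda/\beta.\tag{2}$$

The number $N_0$ of possible light classes does not depend on $\delta$. We can therefore choose $\beta$, then $\gamma$, then $\delta$, so that
$$\frac{\beta M}{\alpha^2}=\frac{\gamma M}{\beta}=\frac{\delta(M+QN_0)}{\beta^2}=\frac{\alpha}{1000}.\tag{3}$$

Let $\mathcal K$ be the finite set of possible classes, and let $K=2M/(\gamma\delta)$. A state $s\in\mathcal S_\ell$ defines an item $m(s)$: its coordinate $m_\kappa(s)$ is the largest size of a class-$\kappa$ action at $s$, or zero if there is none. Lemma 1 now gives $\sigma_\ell(s)=\sigma(m(s))$ and $\eta_\ell$, completing the induction.

#### 3.2.3. Scripts

A candidate who reaches a stage is filed into that stage's bins. Besides its Move commands, each stage has commands $\mathrm{Run}(\kappa)$, which do the following:

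1. Take candidates from queue $\kappa$ until their total size exceeds $1-\gamma$ or the queue is empty.
2. Apply to each, in order, her largest class-$\kappa$ action.
3. *Report* the label of the first jump, defined using the set $S$ of class $\kappa$, or report "none".

The batch is *full* if its size exceeds $1-\gamma$. Its size never exceeds $1$.

A script is a finite decision tree whose nodes are commands and whose branches are reports. The list in Theorem 3 consists of all scripts up to a bounded depth. The proof is in Section EC.2.

### 3.3. Near-Optimal Near-Feasible Constrained Policy

Suppose each action has a known cost $c\ge0$ and a known *load* in $\mathbb R^d_{\ge0}$. An outcome may be a hire, with a value in $[0,1]$, and the search ends at the $k$-th hire. Utility is expected value minus expected cost.

Let $F\subseteq[0,1]^d$ be any set containing $0$, given by a finite list of points within Hausdorff distance $\varepsilon/4$ of it. Let $\mathrm{OPT}(F)$ be the best utility among policies whose cumulative load lies in $F$ at all times, on every sample path. When loads are interview counts divided by budgets, $F$ can express budgets, running quotas, and nonconvex rules such as "no offer before two minority interviews".

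**Theorem 4 (General Ex-Post Constraints).** *In time $f(L,d,\varepsilon)\,\mathrm{poly}(|\mathcal I|)$, one can compute a policy with utility at least $\mathrm{OPT}(F)-\varepsilon k$ whose cumulative load is within $\varepsilon$ of $F$ at all times, on every sample path.*

**Remark 1 (Exact vs. Approximate Feasibility).** If the loads and $F$ lie on the grid of multiples of $1/B$, then $\varepsilon<1/B$ gives exact feasibility. In general, slack is necessary. Give free interviews loads $(w_i,0)$ with $\sum_iw_i=1$, and give a hire load $(0,1)$ and value $1$. For $F=\{(x,y)\in[0,1]^2:y=0\text{ or }x=1/2\}$, deciding whether $\mathrm{OPT}(F)$ is $0$ or $1$ is the Partition problem.

## 4. Conclusion and Future Directions

For any fixed number of stages, ex-post constrained search admits approximation schemes, and a bounded number of batches suffices. The main open question is whether Theorem 3 holds for Markov chains with no bound on their length. Other directions are practical running times for two or three stages, and correlated candidates.

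---

# Electronic Companion

## EC.1. Further Related Work

**Approximation schemes for adaptive search.** Bhalgat et al. (2011) introduced block-adaptive policies. Li and Yuan (2013) combined them with Poisson approximation and additive signatures, and Fu et al. (2018) and Segev and Singla (2021) developed general frameworks. The framework of Fu et al. also underlies the schemes for nonobligatory inspection (Fu et al. 2023, Beyhaghi and Cai 2023, Beyhaghi et al. 2026).

We borrow from this work the ideas of batching unlikely events and describing a batch by a rounded additive vector. In those frameworks, each item is probed once, and the outcomes are summarized by a small state. Here the summary must also preserve every future use of a pool of unfinished candidates. Lemma 1, the induction over stages and the coupling of entire traces provide this.

**Multistage inspection.** Under a hard budget, Gupta et al. (2011) obtain a $1/48$-approximation for Markovian bandits with preemption, and Ma (2018) improves it to $4/27$. Guha (2026) obtains $0.43$ for budgeted Bayesian learning. Aouad et al. (2020) and Chawla et al. (2024) give constant-factor guarantees for several costly inspection models. The bandit results allow unbounded depth, which we do not. In return, we obtain arbitrarily small error and constraints other than packing.

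## EC.2. Missing Proofs of Section 3

### EC.2.1. Proof of Lemma 1

Let $C=|\mathcal K|$. Round every positive entry of every item down to a power of $1-\gamma/(4K)$. This lowers $\min(K,D_\kappa)$ by at most $\gamma/4$, so it suffices to achieve a shortfall of $\gamma/4$ for rounded items.

*Blocks and types.* Let $\omega>0$ be small. List an item's positive entries as $m_1\ge m_2\ge\cdots$, followed by zeros. Its first *block* consists of the first $r$ entries, where $r$ is the least index with $m_{r+1}<\omega^{2r}m_1$. Repeat on the remaining positive entries.

The *weight* $w$ of a block is its largest entry. In a block of length $r$, all entries are at least $\omega^{2r-2}w$, and all entries of later blocks are below $\omega^{2r}w$.

The *type* $\tau$ of a block records its classes and the ratios $\tau_\kappa=m_\kappa/w$. If $w\ge\omega$, the type is *large* and also records $w$. Otherwise it is *small*. The set $\Theta$ of types has size at most $O(CK\gamma^{-1}\log(1/\omega))^{C+1}$. Hence we can take $1/\omega=(2CK/\gamma)^{O(C)}$ with
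$$12C(K+1)|\Theta|\,\omega\le\gamma .$$

For a type of length $r$, put $W_\tau=C(K+1)\omega^{2-2r}$. Let $W=\max_\tau W_\tau$ and $\eta=\omega/(2W)$. Set $\sigma_\tau(m)=w/W$ if $m$ has a block of type $\tau$ and weight $w$, and $\sigma_\tau(m)=0$ otherwise.

*Filing.* File a real item under its first block whose bin $\tau$ has so far received weight less than $W_\tau$. The item carries the weight of that block. Discard it if there is no such block.

Let $V_\tau$ be the total weight of type-$\tau$ blocks among the virtual arrivals. We claim that, whenever (1) holds,
$$\text{weight received by bin }\tau\ >\ \min(W_\tau,V_\tau)-\omega.\tag{4}$$
This is clear if the bin has received $W_\tau$. Otherwise, every real item with a type-$\tau$ block was filed under that block or an earlier one. A bin $\tau'$ of length $r$ receives weight at most $W_{\tau'}+1$. It therefore diverts type-$\tau$ weight at most
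$$(W_{\tau'}+1)\omega^{2r}\le2C(K+1)\omega^2.$$
The total diverted is less than $\omega/2$. By (1), real type-$\tau$ weight at least $\min(W,V_\tau)-\omega/2$ has arrived. This proves (4).

*Moving.* Ignore further assignments to $\kappa$ once its rounded supply has reached $K$. Among the counted items assigned to $\kappa$, let $A_{\tau\kappa}$ be the total weight of their type-$\tau$ blocks that contain $\kappa$. The counted supply to $\kappa$ is $\sum_\tau\tau_\kappa A_{\tau\kappa}\le K+1$. Consequently,
$$\sum_\kappa A_{\tau\kappa}\le\min(W_\tau,V_\tau).$$

The command $\mathrm{Move}(\tau,\kappa)$ raises a counter for the pair $(\tau,\kappa)$, by $w$ for a large type and by $\omega$ for a small type. It then moves items from bin $\tau$ to queue $\kappa$ until the total weight moved for this pair reaches the counter or the bin is empty.

We issue commands so that the counter equals $A_{\tau\kappa}$ for large types and $\omega(\lfloor A_{\tau\kappa}/\omega\rfloor-2)^+$ for small types. This takes at most $|\Theta|W/\omega$ commands.

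Every counter is reached. For a large type, all weights equal $w\ge\omega$, so (4) shows that the bin has received at least $\sum_\kappa A_{\tau\kappa}$. For a small type, a pair with a positive counter consumes at most $A_{\tau\kappa}-\omega$, so (4) again suffices. Each queue therefore falls short by at most $3\omega|\Theta|\le\gamma/4$. ∎

### EC.2.2. Proof of Theorem 3

**The simulator.** The simulator runs $\pi$ on a virtual copy and issues commands to the real one. Time $t$ counts virtual steps. For each stage, let $Y$ be the sum of its virtual outputs so far, and let $S=\{i:Y_i<1\}$.

When $\pi$ selects an action, the simulator computes its $\mu$ using the current $S$ of that stage. It halts if the stage's total $\mu$ would exceed $M$. If $\mu=0$, it simply samples the outcome. Otherwise, let the action have class $\kappa$ and size $z$, and proceed as follows.

1. Assign the virtual candidate to $\kappa$, and issue the Move commands of Lemma 1.
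2. The steps of class $\kappa$ are grouped into consecutive *lots*, each closing when its total size reaches $1$. If this step opens a lot, issue $\mathrm{Run}(\kappa)$. Attach its report $O$ to the lot, together with an independent uniform mark $\theta\in[0,1)$.
3. The first lot of a light class is an exception: no Run is issued, and $O$ is drawn from the *ideal law*, $\Pr[O=j]=\lambda u_j$ for $j\in J$.
4. Let $a$ be the total size of the lot's earlier steps. If $O=j$ and $\theta\in[a,a+z)$, sample the virtual outcome conditioned on a jump with label $j$. This is possible by (2). Otherwise, sample it conditioned on no jump, and halt if that is impossible.

Every class has $\lambda\ge\gamma\delta/2$, so its total virtual size is at most $K$. The number of commands is therefore bounded independently of the instance. The simulator learns nothing about the real run except the reports. Fixing its random choices thus gives a script of bounded depth, and the simulator is a lottery over such scripts.

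Each stage increases the parameters by a bounded number of exponentials, which gives the claimed sizes. Classes and signatures are computed by one backward pass over the states, which gives the running time. It remains to compare the traces.

**A hybrid run.** Execute the simulator's commands on the real candidates, but at each Run hand the simulator a report drawn from the ideal law, independently of the past. If the batch is full, couple this report maximally with the true report. The hybrid run can be coupled with the actual run so that they agree until the two reports first differ.

For each stage, let $Z(t)$ be the sum of $y^S$ over virtual outcomes, using the set $S$ in force at each step. Let $Z'(t)$ be the corresponding real sum, using the set $S$ of each batch's class. Then $\langle Z\rangle=\langle Y\rangle$, and each coordinate of $Z$ is below $2$. In particular, there are at most $2q/\beta$ virtual jumps.

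Closed lots have size at least $1$, and only light lots can remain open. Hence
$$\sum_{\rm lots}\lambda\le M+N_0\delta\le2M.\tag{5}$$
By (2), the real actions of the stage have total $\mu$ at most $4M$.

Time $0$ is a *checkpoint*. The next checkpoint is the first time that the virtual $\langle X\rangle$ has moved by at least $\alpha_0$ since the last one, or the end of the run. There are at most $Q$ checkpoints after time $0$. A lot is *pending* if its report is a label but its mark has not been reached.

**Lemma 2 (Good Event).** *The hybrid run can be coupled with a run of $\pi$ so that, with probability at least $1-2L\alpha_0$, the virtual run equals the complete run of $\pi$ and the following hold at every stage.*

*(a) Every full batch has at most one jump, and its true and ideal reports agree.*

*(b) In both copies, the sum of $y^S$ over non-jumps is always within $\alpha/8$ of the sum of the drifts.*

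*(c) No first lot of a light class receives a label, and no lot is pending at a checkpoint.*

*Proof.* We bound the failure probability contributed by one stage.

*Virtual law.* Condition on the virtual history. A heavy step has a jump with label $j$ with probability $\lambda u_j$. For a light step whose lot has not yet jumped, this probability is
$$\frac{\lambda u_j\min(z,1-a)}{1-ah},\qquad\text{where } h=\lambda\sum_{j\in J}u_j\le\frac{\delta}{\beta}.$$
After the lot's jump, it is zero. Given the label, or given no jump, the outcome has the correct law.

Sum the $\ell_1$ errors in these probabilities along any path. There are four contributions:

- Rounding contributes at most $4\gamma M/\beta$, by (2).
- The denominator contributes at most $2\delta M/\beta^2$.
- The last steps of lots contribute at most $2\gamma M/\beta$, by (5).
- Steps following a jump in their lot contribute at most $(2q/\beta)(2\delta/\beta)$.

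By (3), the total is at most $\alpha/100$. Coupling step by step, this bounds the stage's contribution to the probability of departing from a true run of $\pi$ halted by the same rule on $\mu$. In a true run, $\mathbb E\sum\mu=\mathbb E\|Z\|_1\le2q$. The halting rule is therefore triggered with probability at most $\alpha$.

*(a)* Let $p$ be the sum of the hazards in a full batch. By (2), it is within $5\gamma\lambda/\beta$ of $(\lambda u_j)_{j\in J}$. A heavy batch has one candidate. A light batch has $\|p\|_1\le\delta/\beta$. Its probability of two jumps, and the $\ell_1$ distance between $p$ and the law of its first label, are each at most $\|p\|_1^2\le\lambda\delta/\beta^2$. By (5), the total failure probability is at most $10\gamma M/\beta+4\delta M/\beta^2$.

*(b)* In the real copy, and in the halted true run of $\pi$, the difference in question is a martingale. A non-jump satisfies $\|y^S\|_2^2\le\beta\|y^S\|_1$. The two martingales therefore have second moments at most $4\beta M$ and $\beta M$. Doob's inequality bounds the failure probability by $320\beta M/\alpha^2$.

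*(c)* A first lot receives a label with probability $h\le\delta/\beta$. Checkpoints are stopping times of the virtual history. At a checkpoint, an open lot is pending with conditional probability at most $(1-a)h/(1-ah)\le h$. Each light class has at most one open lot, so the total is at most $(Q+1)N_0\delta/\beta$.

By (3), these bounds add up to less than $2\alpha\le2\alpha_0$. ∎

**Lemma 3 (Tracking).** *On the good event, every batch is full. At every stage, $Z'(t)\ge Z(t)-\alpha$ for all $t$, and $\|Z'(t)-Z(t)\|_\infty\le\alpha$ at checkpoints.*

*Proof.* We use forward induction on the stage, with the hypothesis that (1) holds there at all times. At stage 1, the real and virtual arrivals are identical.

*Fullness.* When lot $r+1$ of a light class opens, the class has used virtual size at least $r$, and $r\le K$. By Lemma 1, its queue has received at least $r-\gamma/2$. The previous $r-1$ batches took at most $r-1$, so the new batch is full. When lot $r$ of a heavy class opens, its queue has received at least $r-\gamma/2$, and hence at least $r$ candidates.

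*Jumps.* By (a) and (c), each virtual jump is matched with the real jump in its lot's batch. That jump has the same label and occurred no later. Unmatched real jumps belong to pending lots, so there are none at checkpoints. The matched jumps differ in total by at most $(2q/\beta)\beta^2\le\alpha/4$.

*Non-jumps.* In a heavy class, the real and virtual total sizes are equal. In a light class with $r$ lots, they differ by at most $1+2\gamma r$. The drift part of $u$ has norm at most $1$. By (2) and (5), the total drifts therefore differ by at most
$$12\gamma M/\beta+N_0\delta+4\gamma M\le\alpha/4 .$$
By (b), the non-jump sums differ by at most $\alpha/2$.

This proves both inequalities. Finally, the sum of the real outputs is at least $Z'\ge\langle Y\rangle-\eta_{\ell+1}$. On the signature coordinates, this is (1) for the next stage. ∎

**Comparing the traces.** Work on the good event. All batches are full and all reports agree, so the hybrid run is the actual run. Let $X'$ be the real cumulative statistic. Let $\hat Z$ and $\hat Z'$ be the sums, over all stages, of the first $d$ coordinates of $Z$ and $Z'$. We always have $\langle X\rangle=\langle\hat Z\rangle$ and $X'\ge\hat Z'$. Moreover:

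($*$) If $X_i(t-1)<1$, then $i$ belongs to every set $S$ used through step $t$. Up to that step, $\hat Z_i$ and $\hat Z_i'$ are the sums of $\langle x_i\rangle$ over all virtual and all real outcomes, respectively.

These facts and Lemma 3 give $\|\langle X\rangle-\langle X'\rangle\|_\infty\le L\alpha_0$ at checkpoints. Every virtual trace point is within $\alpha_0$ of the virtual point at a checkpoint, and hence within $(L+1)\alpha_0$ of the real trace.

Conversely, let $P$ be a real trace point reached between consecutive checkpoints $t_0<t$. Put $A=\langle X(t-1)\rangle$ and $B=\langle X(t)\rangle$. By monotonicity,
$$A-(L+1)\alpha_0\le\langle X'(t_0)\rangle\le P\le B+L\alpha_0.$$
If step $t$ is not a jump, then $\|B-A\|_\infty\le\beta\le\alpha_0$, so $P$ is within $(L+1)\alpha_0$ of $A$.

Suppose step $t$ is a jump with statistic $x$. Its matched real jump, with statistic $x'$, occurred after $t_0$, since no lot was pending then. Coordinates with $A_i=1$ are already settled by the last display. On the others, $|\langle x_i\rangle-\langle x'_i\rangle|\le\beta^2\le\alpha_0$. There are two cases.

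- If $P$ includes the real jump, then
$$P_i\ge\min\big(1,\ A_i-(L+1)\alpha_0+\langle x_i'\rangle\big)\ge B_i-(L+2)\alpha_0 .$$
- If $P$ precedes the real jump, then ($*$) gives
$$P_i\le\hat Z_i'(t)-\langle x_i'\rangle\le\hat Z_i(t)-\langle x_i\rangle+(L+1)\alpha_0=A_i+(L+1)\alpha_0 .$$

Thus $P$ is within $(L+2)\alpha_0\le\varepsilon$ of $B$ in the first case, and of $A$ in the second. The failure probability is at most $2L\alpha_0\le\varepsilon$. ∎

### EC.2.3. Proof of Theorem 4

Put $\zeta=\varepsilon/10$, $C=k/\zeta$ and $\nu=\zeta^2/2$. An optimal policy has expected cost at most $k$, since doing nothing is feasible. Stop it just before its cost would exceed $C$, and call the result $\pi$. By Markov's inequality, this loses at most $\zeta k$.

Apply Theorem 3 to $\pi$ with accuracy $\nu$ and the statistics
$$\Big(\frac{\text{load}}2,\ \frac{\text{cost}}{2C},\ \frac{\text{value}}{2k},\ \frac{\text{hires}}{2k}\Big).$$
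Under $\pi$ these stay at most $1/2$, so truncation at $1$ has no effect when the traces are close.

Modify each script so that it stops at its $k$-th hire. It also stops before any action that would take its cost above $2C$, or its load more than $3\varepsilon/4$ from the list representing $F$. The load is then always within $\varepsilon$ of $F$.

When the traces are close, only the rule on hires can intervene, and it removes at most $2\nu k$ hires. The loss relative to $\pi$ is then at most $2\nu C+4\nu k\le3\zeta k$. The remaining event contributes at most $\nu(k+2C)\le2\zeta k$.

Some modified script therefore has utility at least $\mathrm{OPT}(F)-6\zeta k$. Realized utilities lie in $[-2C,k]$, so a bounded number of simulations estimates all the scripts' utilities to within $2\zeta k$. Return the best. ∎

## EC.3. Missing Proofs of Section 2

### EC.3.1. Proof of Theorem 1

Let $\zeta$ be a sufficiently small constant multiple of $\varepsilon^2$, and put $C=U/\zeta$. Treat hiring as stage $L+1$.

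**Step 1: Guarding a script.** Call a set of interviews *safe* if it can be extended to one that satisfies (Parity) and has total cost at most $C+\zeta U$. The empty set is safe. To find the cheapest extension, try each of the at most $(n+1)^L$ vectors of common counts and solve an assignment problem in each group.

A *guarded* script performs its interviews one at a time, for as long as the set remains safe. Its hiring actions count only as nominations. When it stops, it performs the cheapest extension and hires the $k$ best fully interviewed candidates. It is always balanced, and it spends at most $C+\zeta U\le 2C$. We show that some guarded script is nearly optimal.

**Step 2: Separating scales.** Let $\pi$ be an optimal balanced policy, with common counts $N_\ell$. Its expected cost is at most $U$. Let $E$ be the event that both its cost and its value are at most $C$. These two conditions fail with probabilities at most $\zeta$ and $\zeta^2$, respectively.

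Let $B_\ell$ be the largest $N\le\min_{\ell'\le\ell}b_{\ell'}$ such that every group has $N$ members whose first $\ell$ interviews cost at most $C$ in total. Then $B_1\ge\dots\ge B_L$, and $N_\ell\le B_\ell$ on $E$.

For $h\ge1$, define
$$\xi=\frac{\zeta^2}{Gh},\qquad\nu=\frac{\zeta^2\xi}{2^{L+3}GL},\qquad h^+=\frac{GL}{\zeta^2\nu^2}.$$
Iterate $h\mapsto h^+$ from $h=1$. One of the first $L+1$ intervals $(h,h^+)$ contains no $B_\ell$; fix it. Call stage $\ell$ *small* if $B_\ell\le h$, and *large* otherwise. The small stages come last.

**Step 3: Thinning and imitating.** Let $\pi^\circ$ follow $\pi$, except that each candidate is independently *dropped* with probability $\xi$. A dropped candidate's signals are simulated, and she is neither interviewed nor hired. This loses expected value at most $\xi U$ and does not increase cost.

Given $E$, at most $Gh$ candidates reach a small stage. With probability at least $1-\zeta^2$, none of them is dropped. By Chebyshev's inequality, with probability at least $1-\zeta^2$, every group's count at every large stage is within $\nu B_\ell$ of $(1-\xi)N_\ell$.

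Apply Theorem 3 to $\pi^\circ$ with accuracy $\nu/2$ and the statistics
$$\frac{N_{g\ell}}{2\max(B_\ell,1)},\qquad\frac{\text{cost}}{2C},\qquad\frac{\text{value}}{2C},\qquad\frac{\text{hires}}{2k}.$$
Call a run *good* if $E$ holds, both events of the previous paragraph hold, and the traces are close. In a good run, the unguarded script has the following properties:

- Its counts at small stages equal $N_\ell$, because they are integers and $\nu h<1$.
- Its counts at large stages are within $2\nu B_\ell$ of $(1-\xi)N_\ell$.
- Its cost and nominated value are within $\nu C$ of those of $\pi^\circ$.
- It makes at most $(1+\nu)k$ nominations.

**Step 4: Repairing parity.** Consider a good run. Go through the large stages from last to first. At each, raise every group's count to the largest one by advancing additional candidates through that stage. This may also add interviews at earlier stages.

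Let $\Delta_\ell$ be the largest number of candidates advanced in one group when stage $\ell$ is repaired, with $\Delta_\ell=0$ at small stages. By backward induction,
$$\Delta_\ell\le4\nu B_\ell+\sum_{\ell'>\ell}\Delta_{\ell'}\le2^{L-\ell+2}\nu B_\ell\le 2^{L+1}\nu B_\ell .$$
The same estimate shows that the resulting common count $N'$ is at most $(1-\xi/2)B_\ell$. In particular, it respects the budget.

Rank a group's members by the cost of their first $\ell$ interviews. Among the $N'$ cheapest, enough have not yet had interview $\ell$. Each of them costs at most $2C/(\xi B_\ell)$, because at least $\xi B_\ell/2$ of the $B_\ell$ cheapest members cost no less. The entire repair therefore costs at most
$$GL\,2^{L+2}\nu C/\xi=\zeta U/2 .$$

So, in a good run, the guard never intervenes and the final cost exceeds that of $\pi$ by at most $\zeta U$. The best $k$ nominations retain at least a $1/(1+\nu)$ fraction of the nominated value. The value hired is thus at least that of $\pi^\circ$ minus $2\nu C$.

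**Step 5: Accounting.** A run is bad with probability at most $5\zeta$. By Cauchy–Schwarz, bad runs lose expected value at most $\sqrt{5\zeta}\,U$. If $\pi$ spends more than $C$, the guarded script spends at most $\zeta U$ more than $\pi$. The other bad runs have probability at most $4\zeta^2$, so they add expected cost at most $8\zeta^2C=8\zeta U$.

Some guarded script therefore has utility at least $\mathrm{OPT}-O(\sqrt\zeta)U$. The realized utility of each guarded script has second moment $O(C^2)$, so a bounded number of simulations identifies a nearly best one. Finally, $\nu$ is bounded below in terms of $L$, $G$ and $\varepsilon$, which gives the running time. ∎

### EC.3.2. Proof of Theorem 2

We may assume that $b_1\ge\dots\ge b_L\ge1$ and that $b_1$ is at most the smallest group size. Any run within the budgets can then be balanced for free. We therefore consider all policies that respect the budgets, and the guard only needs to check the budgets.

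Write $V=\mathrm{OPT}$, and suppose for now that we know a number $\hat V\ge V$. Let $\eta$ be a sufficiently small constant multiple of $\varepsilon/L$, and put $H_\ell=\hat V/\eta^\ell$. Replacing a rare large value by a likelier smaller one is a familiar device for one-stage problems (see Fu et al. 2018). We apply it to every transition.

**Step 1: Reweighting.** For a candidate's signal history $s$, let $\bar v(s)=\mathbb E[v\mid s]$. At the empty history, $\bar v\le V\le H_0$, and we set $\Phi=1$. If $s'$ extends $s$ by the $\ell$-th signal, define
$$\phi(s')=\max\Big(1,\frac{\bar v(s')}{\Phi(s)H_\ell}\Big),\qquad\Phi(s')=\Phi(s)\phi(s').$$
Thus $\bar v(s')/\Phi(s')\le H_\ell$. Call the transition a *boost* if $\phi(s')>1$.

In the reweighted instance, multiply the probability of each boost by $\phi(s')$. The new total probability $p(s)$ of a boost from $s$ satisfies
$$p(s)\le\frac{\bar v(s)}{\Phi(s)H_\ell}\le\eta .$$
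Rescale the other transitions by a common factor, which lies in $[1-p(s),1]$. Replace each final value $v$ by $v/\Phi\le H_L$. Let $V'$ be the optimum of the reweighted instance.

**Step 2: Boosts are rare.** For a set $A$ of candidates, define
$$g_A=\min\Big(1,\sum_{\text{interviews of }A}\big(p(s)+\mathbf 1\{\text{boost}\}\big)\Big).$$
We claim that $\mathbb E g_A\le2L\eta$ for every policy, in both instances.

Fix a policy and a stage $\ell$ in the original instance. Follow the policy until its first boost, simulating all interviews beyond stage $\ell$. If that boost occurs at stage $\ell$, finish interviewing that candidate and hire her. This respects the budgets. It earns $H_\ell$ times the expected sum of $p(s)$ over stage-$\ell$ interviews up to and including the first boost. That expected sum is therefore at most $V/H_\ell\le\eta$.

Summing over stages gives the bound $L\eta$, which also bounds the probability of any boost. Histories without a boost are no likelier after reweighting, so both bounds hold in the new instance too. The claim follows.

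**Step 3: A product inequality.** Partition the candidates into $A$ and $B$. Let $f_A,f_B\ge0$ depend only on the respective parts of the run. In either instance, every policy satisfies
$$\mathbb E[f_Af_B]\le\sup\mathbb E f_A\cdot\sup\mathbb E f_B,\tag{6}$$
where the suprema are over policies.

To see this, let $\Psi_A$ be the optimal continuation value for $f_A$ when $A$ has the budgets and positions to itself. Define $\Psi_B$ likewise. Each step changes one factor of $\Psi_A\Psi_B$ and does not increase it in expectation. At the end, $\Psi_A\Psi_B\ge f_Af_B$. This is the direct product argument for decision trees with separate budgets (compare Shaltiel 2003).

Let $w_i$ be the value collected from candidate $i$, and write $g_{-i}=g_{[n]\setminus\{i\}}$. Apply (6) to a uniformly random partition, using that $g$ is subadditive. In the original instance, this gives
$$\mathbb E\sum_iw_ig_{-i}\le8L\eta V,\qquad\mathbb E\sum_{i\ne j}w_iw_j\le4V^2.\tag{7}$$
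The same bounds hold in the reweighted instance, with $V'$ in place of $V$.

**Step 4: Comparing the instances.** Fix a policy, with utility $R$ before reweighting and $R'$ after. Consider a run in which no candidate other than $i$ is boosted. The probability of the run times $w_i$ changes only by the rescaling factors, whose product lies in $[1-L\eta-g_{-i},1]$. In every other run, $g_{-i}=1$. Hence (7) gives
$$R-9L\eta V\le R'\le R+8L\eta V'.$$
It follows that $V'\le2V$, and that $|R-R'|\le16L\eta V$ for every policy.

By (7), the total reweighted value has second moment at most
$$4V'^2+H_LV'\le(5\eta^{-L}\hat V)^2.$$
Apply Theorem 1 to the reweighted instance with $U=5\eta^{-L}\hat V$ and sufficiently high accuracy. We obtain a policy whose original utility is at least $V-\varepsilon\hat V/8$, together with an estimate of $V$ to within $\hat V/8$.

**Step 5: Finding $\hat V$.** Start with $\hat V=\sum_i\mathbb E v_i\in[V,nV]$, and halve it while the estimate is below $\hat V/4$. This preserves $\hat V\ge V$ and ends after $O(\log n)$ rounds with $\hat V\le8V$. Repeating the simulations makes all rounds succeed together with probability at least $3/4$. The final policy has utility at least $(1-\varepsilon)V$. ∎
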